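\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Fs}{\mathcal{F}^s}
\newcommand{\Fu}{\mathcal{F}^u}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Int}{Int}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Strong Markovian actions are pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
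We prove that a faithful group action on a plane with two transverse singular foliations preserves a strong Markovian family of rectangles if and only if it is the orbit space action of a topological pseudo-Anosov flow on a closed $3$-orbifold. Nothing is assumed about orientations, transitivity or torsion. In particular, the strong Markovian actions of Iakovoglou are exactly the actions that come from pseudo-Anosov flows on closed $3$-manifolds, orientable or not. The flow is defined by an explicit cocycle, a weighted count of rectangles.
\end{abstract}

\maketitle

\section{Introduction}

The orbits of a pseudo-Anosov flow on a closed $3$-manifold $M$, once lifted to the universal cover, form a plane. This plane carries two transverse singular foliations and an action of $\pi_1(M)$, and the action determines the flow up to orbit equivalence. These facts go back to Barbot, Fenley and Mosher \cite{Ba,FM}; see \cite{BM} for an exposition. We study the inverse problem.

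\begin{ques}\label{q.main}
Which group actions on bifoliated planes are orbit space actions of pseudo-Anosov flows?
\end{ques}

Such actions are \emph{Anosov-like} in the sense of \cite{BFrM,BBM}, but this property does not characterize them. Iakovoglou \cite{Ia25,Ia26} proposed a combinatorial condition, the existence of a \emph{strong Markovian family}. This is an invariant set of rectangles, finite modulo the group, whose members cross one another like the iterates of a Markov partition (Definition \ref{d.family}). He calls a faithful action \emph{strong Markovian} if it preserves such a family and the group is countable and torsion-free. His main theorem \cite[Theorem 1.5]{Ia26} states that an orientation preserving strong Markovian action is Anosov-like.

We strengthen this conclusion to the existence of a flow, remove the hypotheses on orientation and torsion, and prove the converse in the same generality.

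\begin{defi}[Pseudo-Anosov lift, informal]
A \emph{pseudo-Anosov lift} of an action of $G$ on a bifoliated plane $\PP$ is an extension to a properly discontinuous and cocompact action on $\PP\times\R$, such that the vertical flow descends to a topological pseudo-Anosov flow on the closed orbifold $(\PP\times \R)/G$. See Definition \ref{d.lift}.
\end{defi}

\begin{theorem}\label{t.main}
A faithful action of a group on a bifoliated plane, singular or not, preserves a strong Markovian family if and only if it admits a pseudo-Anosov lift.
\end{theorem}

This answers Question \ref{q.main} for all closed $3$-manifolds.

\begin{coro}\label{c.main}
\leavevmode
\begin{enumerate}
\item An action is strong Markovian if and only if it is conjugate to the orbit space action of a topological pseudo-Anosov flow on a closed $3$-manifold. The manifold is orientable exactly when the action preserves the orientation of the plane.
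\item A faithful action that preserves a strong Markovian family is Anosov-like if and only if the group is torsion-free.
\end{enumerate}
\end{coro}

The given family can also be recovered from the flow. We write $A\prec B$ when $A$ crosses $B$ vertically (Section \ref{s.families}).

\begin{theorem}\label{t.partition}
Let $\RR$ be a strong Markovian family for a faithful action. There are a pseudo-Anosov lift and continuous functions $\sigma_R\colon R\to\R$, for $R\in\RR$, whose graphs are permuted equivariantly and which satisfy $\sigma_A<\sigma_B$ on $A\cap B$ whenever $A\prec B$. If the group is torsion-free, the graphs project to a Markov partition of the flow.
\end{theorem}

Here a Markov partition is a finite set of transverse rectangles with embedded, pairwise disjoint interiors. It must meet every sufficiently long orbit segment, and the interiors must be avoided by the forward orbits of the stable sides and the backward orbits of the unstable sides. We make no claim about the boundaries, which may touch each other or themselves. All flows are continuous; we do not address the existence of smooth models.

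The closest earlier result is due to B\'eguin and Iakovoglou \cite{BI}. They prove Corollary \ref{c.main}(1) for orientation preserving actions on planes \emph{without singularities}, and they lift the family to a Markov partition when it satisfies a corner condition. An extension to singular planes, for orientation preserving actions, is announced in \cite{Ia26,BI} and deferred to later work. Theorem \ref{t.main} proves that extension, and it also covers orientation reversing elements and torsion. That flows on orientable manifolds give strong Markovian actions is due to Iakovoglou \cite{Ia24,Ia25}.

Question \ref{q.main} has also been studied under dynamical hypotheses. Barthelm\'e, Fenley and Mann \cite{BFeM} and Baik, Wu and Zhao \cite{BWZ} reconstruct flows when the action preserves an orientation along the leaves, which excludes singularities with an odd number of prongs. Mann and Taylor \cite{MT} characterize orbit space actions among the actions of torsion-free groups that either preserve leafwise orientations, or are transitive and orientation preserving.

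In \cite{BFeM} the flow lives on a space of pairs of points of a leaf, which is why an orientation is needed there. We construct instead the time coordinate itself. The rectangles containing a given quadrant at a point form a copy of $\Z$, that is, a discrete clock, but the clocks of different quadrants can run at different speeds. We show in Section \ref{s.properties} that they nevertheless agree on the direction of time. This suffices to define, in Section \ref{s.flow}, a continuous cocycle by a finite sum, modelled on the index of a commensurated subset. The converse is proved in Section \ref{s.converse}. In Section \ref{s.end} we deduce Corollary \ref{c.main} and show that the finiteness, return and expansivity axioms are all needed. The proof of Theorem \ref{t.main} does not use the main theorems of \cite{Ia26} or \cite{BI}.

\section{Preliminaries}

\subsection{On bifoliated planes}

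A \emph{bifoliated plane} is a topological plane $\PP$ with two transverse singular foliations, the stable (or horizontal) foliation $\Fs$ and the unstable (or vertical) foliation $\Fu$. As in \cite[\S 2.1]{Ia26}, the singularities are isolated $p$-prongs with $p\ge3$, and a leaf contains at most one of them. Throughout, $G$ is a group acting faithfully on $\PP$ by homeomorphisms that preserve each foliation.

A \emph{rectangle} is the image of an embedding of $[0,1]^2$ that sends horizontal segments into stable leaves and vertical segments into unstable leaves. Its boundary, which may contain singular points, consists of two stable sides and two unstable sides. Every point $x$ has a basis of neighborhoods that are \emph{polygons centered at $x$}. Such a polygon lies in a foliated chart, is bounded by $p$ stable and $p$ unstable segments, and is the union of $2p$ rectangles with corner $x$. Here $p=2$ if $x$ is regular, and no point of the polygon other than $x$ is singular.

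The germs at $x$ of these $2p$ rectangles are called the \emph{germs at $x$}. Each is bounded by one stable and one unstable separatrix of $x$, and two germs bounded by a common separatrix are \emph{adjacent}. Near $x$, any rectangle containing $x$ is a union of germs. Hence a finite union of rectangles is a neighborhood of $x$ if and only if each germ at $x$ lies in one of them.

\begin{prop}\label{p.plane}
\leavevmode
\begin{enumerate}
\item Each leaf is a properly embedded line or star. At a regular point, its two local sides lie in different components of its complement.
\item A stable leaf and an unstable leaf meet at most once.
\item A leaf meets a rectangle or a polygon in a connected set.
\item If a stable and an unstable leaf both meet a polygon $D$, and they intersect at $z$, then $z\in D$.
\item The intersection of two rectangles is connected.
\end{enumerate}
\end{prop}

\begin{proof}
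Items (1)--(3) are classical; see \cite[Proposition 2.5]{Ia26}. For (4), suppose $z\notin D$. On its way from $D$ to $z$, the unstable leaf crosses the leaf $L$ of a stable side of $D$. By (1)--(3), $z$ lies in a component of $\PP-L$ that misses $D$. So does $\Fs(z)$, a contradiction. For (5), if $x$ and $y$ lie in both rectangles, then so do the point $\Fs(x)\cap\Fu(y)$ and the leaf segments joining it to $x$ and $y$.
\end{proof}

\subsection{Strong Markovian families}\label{s.families}

A subrectangle of $R$ is \emph{vertical} (resp. \emph{horizontal}) if it is a union of full vertical (resp. horizontal) leaves of $R$. We write $A\prec B$ if $A\cap B$ is a vertical subrectangle of $B$ and a horizontal subrectangle of $A$, and is different from both $A$ and $B$. We then call $A$ a \emph{predecessor} of $B$, and $B$ a \emph{successor} of $A$. For $x\in A\cap B$ we have
\begin{equation}\label{e.nested}
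A\cap\Fs(x)\subset B\cap \Fs(x),\qquad B\cap\Fu(x)\subset A\cap\Fu(x).
\end{equation}

Suppose $A\prec R\prec B$. In the coordinates of $R$, write $A\cap R=I\times[0,1]$ and $R\cap B=[0,1]\times J$. Proposition \ref{p.plane}(2) gives $A\cap B=I\times J$. Therefore
\begin{equation}\label{e.trans}
A\prec R\prec B\quad\Longrightarrow\quad A\prec B\ \text{ and }\ A\cap B\subset R.
\end{equation}

\begin{defi}[{\cite[Definition 2.10]{Ia26}}]\label{d.family}
Let $\RR$ be a $G$-invariant set of rectangles. For a germ $\xi$, let $\CC(\xi)$ be the set of members of $\RR$ that contain $\xi$. We call $\RR$ a \emph{strong Markovian family} if the following axioms hold.
\begin{enumerate}
\item[(M1)] (Finiteness) $\RR$ is a finite union of $G$-orbits.
\item[(M2)] (Markovian intersection) If $A\neq B$ in $\RR$ have intersecting interiors, then $A\prec B$ or $B\prec A$.
\item[(M3)] (Return) Each $\CC(\xi)$ is non-empty, and each of its members has a predecessor and a successor in $\CC(\xi)$.
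\item[(M4)] (Expansivity) If $R_0\succ R_1\succ\cdots$ (resp. $R_0\prec R_1\prec\cdots$) in $\RR$, then $\bigcap_i R_i$ is a vertical (resp. horizontal) leaf of $R_0$.
\end{enumerate}
\end{defi}

Axiom (M3) is the strong finite return time axiom of \cite{Ia26}, in the form in which it is used there: it applies to every rectangle containing the germ. Section \ref{s.end} shows that this reading is necessary. Exchanging $\Fs$ and $\Fu$ preserves the axioms and reverses $\prec$, so every statement below has a symmetric version.

By (M2), each $\CC(\xi)$ is totally ordered. Only finitely many members of $\RR$ lie between $A$ and $B$ when $A\prec B$. Otherwise there would be an infinite monotone sequence of rectangles containing $A\cap B$, against (M4). With (M3), this shows that $\CC(\xi)$ is order isomorphic to $\Z$.

For $A\prec B$, let $n(A,B)$ be one plus the number of members of $\RR$ strictly between $A$ and $B$. Put $n(B,A)=-n(A,B)$ and $n(A,A)=0$. By \eqref{e.trans}, $n(A,B)$ is the difference of the positions of $B$ and $A$ in any $\CC(\xi)$ that contains both. In particular $n$ is additive on each $\CC(\xi)$. This is the generation number of \cite{Ia25,Ia26}, where the next lemma also essentially appears.

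\begin{lemm}\label{l.thin}
Let $B\in\RR$.
\begin{enumerate}
\item For each $N\ge1$, the rectangles $A$ with $n(A,B)=N$ are finite in number, have disjoint interiors, and cover $B$.
\item As $n(A,B)\to+\infty$, the diameters of the horizontal leaves of $A\cap B$ tend to $0$ uniformly.
\end{enumerate}
\end{lemm}

\begin{proof}
Each germ in $B$ lies in exactly one such $A$. By compactness, finitely many of them cover $B$. Two of them with intersecting interiors would be comparable, hence would share a germ in $B$, hence would be equal. This proves (1).

If (2) failed, infinitely many of the vertical strips $A\cap B$ would have width bounded below. Infinitely many of these would contain a common open set, and they would give a decreasing sequence that contradicts (M4).
\end{proof}

\subsection{Pseudo-Anosov lifts}\label{s.lifts}

Put $X=\PP\times\R$. Let $\pi\colon X\to\PP$ be the projection and let $\Phi_t(x,s)=(x,s+t)$. A \emph{lift} is an action of $G$ on $X$ by homeomorphisms that commutes with $\Phi$ and makes $\pi$ equivariant. It is \emph{geometric} if it is properly discontinuous and cocompact. In that case $X$ has a compatible $G$-invariant metric $d$ with compact closed balls \cite{AMN}, and any two such metrics are uniformly equivalent.

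\begin{defi}\label{d.lift}
A geometric lift is \emph{pseudo-Anosov} if the following hold.
\begin{enumerate}
\item[(P1)] If $y\in\Fs(x)$ (resp. $y\in \Fu(x)$), there is an increasing homeomorphism $h$ of $\R$ such that $d((x,t),(y,h(t)))\to0$ as $t\to+\infty$ (resp. $t\to-\infty$).
\item[(P2)] There is $\delta>0$ such that $x=y$ whenever some increasing homeomorphism $h$ of $\R$ satisfies $d((x,t),(y,h(t)))<\delta$ for all $t$. \end{enumerate}
\end{defi}

A finite subgroup of $G$ preserves a continuous section of $\pi$, obtained by averaging, and its action on $\PP$ is conjugate to a linear one by the theorem of Ker\'ekj\'art\'o (see \cite{CK}). So $X/G$ is a closed orbifold. It carries a flow without fixed points, tangent to the two transverse singular foliations induced by $\Fs\times\R$ and $\Fu\times\R$. Their singular set is compact, and hence is a finite union of periodic orbits.

When $G$ acts freely on $X$, (P1) says that orbits in a common leaf are asymptotic, and (P2) is expansivity in the sense of \cite{BW}. Thus Definition \ref{d.lift} is the usual definition of a topological pseudo-Anosov flow, read in the universal cover; see \cite[Chapter 1]{BM} and \cite[\S2]{Ia25}.

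It is convenient to replace (P1) and (P2) by one uniform condition. For $q\in X$ and $y\in\PP$, let $r(q,y)$ be the distance from $q$ to the line $\{y\}\times\R$. For a compact set $Y\subset\PP$, put $r(q,Y)=\max_{y\in Y}r(q,y)$. This function is $G$-invariant, and it is continuous for the Hausdorff topology on $Y$. For $q$ in a compact set, $r(q,Y)$ is small if and only if $Y$ is close to $\pi(q)$, uniformly.

\begin{prop}\label{p.uniform}
A geometric lift is pseudo-Anosov if and only if it satisfies:
\begin{enumerate}
\item[(U)] For every compact $K\subset\PP$ and every $\varepsilon>0$ there is $T$ such that $r((x,t),I)<\varepsilon$ whenever $I\subset K$ is a stable (resp. unstable) segment, $x\in I$, and $t\ge T$ (resp. $t\le -T$).
\end{enumerate}
\end{prop}

\begin{proof}
The arguments are standard for expansive flows. We include them because $G$ may have torsion. Fix a compact set $C\subset X$ with $GC=X$.

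By cocompactness, the maps $\Phi_s$ with $|s|\le2$ are uniformly equicontinuous, and two points of a vertical line are close if and only if their heights are close. This gives the following interpolation property.
\begin{enumerate}
\item[($*$)] For every $\varepsilon>0$ there is $\eta>0$ such that, if $d((x,n),(y,u))<\eta$ and $d((x,n+1),(y,v))<\eta$, then $v-u\ge\frac12$ and $d((x,n+s),(y,u+s(v-u)))<\varepsilon$ for all $s\in[0,1]$.
\end{enumerate}

\step{(U) implies (P1) and (P2).}
If $y\in\Fs(x)$, then $r((x,n),y)\to0$, and ($*$) provides a piecewise affine $h$ as in (P1). The unstable case is symmetric.

Cover $\pi(C)$ by the interiors of finitely many polygons $D_i$. Choose $\delta$ so that, if $q\in C$ and $r(q,y)<\delta$, then $\pi(q)$ and $y$ lie in a common $D_i$. Let $x,y$ satisfy the hypothesis of (P2), which is symmetric in $x$ and $y$, and suppose $\Fs(x)\ne\Fs(y)$.

The two points lie in a common polygon, and we may assume that $x$ is not on the stable leaf of its center. Then there is a non-degenerate unstable segment $J$ with endpoint $x$ such that $\Fs(z)$ separates $x$ from $y$ for all $z\in J-\{x\}$. Given $t$, choose $g$ and $i$ with $(x,t)\in gC$ and $x,y\in gD_i$. The connected set $gD_i$ meets all these separating leaves, so $J\subset gD_i$ by Proposition \ref{p.plane}(4). The height of $g^{-1}(x,0)$ tends to $-\infty$ as $t\to+\infty$. Applying (U) to $g^{-1}J\subset\bigcup_i D_i$ gives $r((x,0),J)=0$, which is absurd. So $\Fs(x)=\Fs(y)$. Symmetrically $\Fu(x)=\Fu(y)$, and hence $x=y$.

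\step{(P1) and (P2) imply (U).}
We treat stable segments. Let $y\in\Fs(x)$. Then $r((x,t),y)\to0$ by (P1). By Proposition \ref{p.plane}(3), the segment joining two nearby points of a leaf is small, uniformly on compact sets. After translating $(x,t)$ into $C$, we deduce that
\begin{equation}\label{e.pointwise}
r((x,t),Y)\xrightarrow[t\to+\infty]{}0\quad\text{for every compact }Y\subset\Fs(x).
\end{equation}
By (P2) and ($*$), there is $\delta'>0$ such that $\sup_t r((x,t),y)<\delta'$ forces $x=y$.

We claim that for every $\varepsilon\in(0,\delta')$ there is $\eta>0$ with the following property: if $I$ is a stable segment containing $\pi(q)$ and $r(q,I)<\eta$, then $r(\Phi_tq,I)\le\varepsilon$ for all $t\ge0$. Otherwise there are $q_k$ and $I_k$ with $r(q_k,I_k)\to0$ and $\sup_{t\ge0}r(\Phi_tq_k,I_k)>\varepsilon$. By \eqref{e.pointwise} and continuity, we can shorten $I_k$ so that this supremum equals $\varepsilon$. It is attained at a time $t_k$ and a point $z_k\in I_k$, and $t_k\to+\infty$. Translate $\Phi_{t_k}q_k$ into $C$ and pass to a limit. We obtain $q$ and $z$ with $r(q,z)=\varepsilon$ and $r(\Phi_tq,z)\le\varepsilon$ for all $t\in\R$. This contradicts the choice of $\delta'$.

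Finally, suppose that (U) fails for segments $I_k\subset K$, points $x_k\in I_k$ and times $t_k\to+\infty$. We may assume $x_k\to x$ and $I_k\to Y$. The set $Y$ is connected, and two of its points that are interior to a common polygon lie on the same stable leaf. So $Y\subset\Fs(x)$. By \eqref{e.pointwise}, there is $t$ such that $r((x_k,t),I_k)<\eta$ for all large $k$. The claim now gives a contradiction.
\end{proof}

\section{On the properties of strong Markovian families}\label{s.properties}

In this section and the next, $\RR$ is a strong Markovian family for $G$.

\subsection{On the stabilizers of germs and of boundary leaves}

The two lemmas below are close to results of \cite[\S3]{Ia26}, and the pigeonhole argument that opens the proof of Lemma \ref{l.leaf} comes from there. We give proofs that allow torsion and reversal of orientation.

If $g$ fixes a germ $\xi$, it acts on $\CC(\xi)\cong\Z$ as a translation. We put $k(g,\xi)=n(gA,A)$, for any $A\in\CC(\xi)$.

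\begin{lemm}\label{l.germ}
Let $g\ne e$ fix a germ $\xi$ at $p$. Then $k(g,\xi)\ne0$. If $k(g,\xi)>0$, then $g^m\to p$ uniformly on compact subsets of $\Fs(p)$ as $m\to+\infty$, and $p$ is the only fixed point of $g$ on $\Fs(p)$. The stabilizer of a member of $\RR$ has order at most $4$.
\end{lemm}

\begin{proof}
The element $g$ preserves the two separatrices bounding $\xi$, so it fixes the adjacent germs, and hence all the germs at $p$.

If $k(g,\xi)>0$, then by Lemma \ref{l.thin}(2), near $p$ it contracts the stable separatrix of $\xi$ and expands the unstable one. If $k(g,\xi)<0$, it does the opposite. If $k(g,\xi)=0$, it preserves each $A\in\CC(\xi)$, together with the orientations of the leaves of $A$. It then preserves each of the finitely many ordered strips given by Lemma \ref{l.thin}(1), in both directions. By Lemma \ref{l.thin}(2), it is the identity on $A$. These three behaviors can be told apart on a single separatrix. So the sign of $k(g,\cdot)$ is the same for all germs at $p$.

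Suppose that this sign is zero. Then the interior $Z$ of the fixed set of $g$ contains $p$. Let $z\in\overline Z$. Some $A\in\RR$ containing $z$ has an interior point in $Z$. At that point $k=0$, so $g$ is the identity on $A$. Hence $g$ fixes a germ at $z$ with $k=0$, and $z\in Z$. Thus $Z=\PP$, which contradicts faithfulness. In particular, an element that preserves a member of $\RR$ and one of its corners is trivial. This gives the last assertion.

Now let $k(g,\xi)>0$, and suppose that $g$ has another fixed point on $\Fs(p)$. Choose one, $q$, such that the open arc from $p$ to $q$ contains no fixed point. This arc is regular, since $g$ fixes the singular point of the leaf if there is one. On the arc, $g$ moves points towards $p$. Take germs at $p$ and at $q$ that lie along the arc and on the same side of it. Take $A,B\in\RR$ containing them, with $q\notin A$ and $p\notin B$. For large $m$, the rectangles $g^{-m}A$ and $g^mB$ share a germ at a point of the arc. The first contains $p$ but not $q$, and the second contains $q$ but not $p$. This contradicts (M2) and \eqref{e.nested}.

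So $p$ is the only fixed point on $\Fs(p)$. The leaf is therefore a union of rays issuing from $p$, and $g$ contracts each of them to $p$.
\end{proof}

\begin{lemm}\label{l.leaf}
Let $\ell$ be a stable leaf that contains a side of a member of $\RR$. The stabilizer of $\ell$ has a finite index subgroup generated by an element $h$ that contracts $\ell$ to a point $p$, as in Lemma \ref{l.germ}.
\end{lemm}

\begin{proof}
Let $R$ have a side on $\ell$, and take a germ in $R$ along this side. The successors of $R$ that contain this germ have nested sides on $\ell$, which we orient coherently. By (M1), two of them, $A\prec B$, satisfy $hB=A$ for some $h$ that maps the oriented side of $B$ onto that of $A$. Then $h$ has a fixed point $p$ on this side, and it fixes a germ at $p$. By Lemma \ref{l.germ}, it contracts $\ell$ to $p$.

We claim that no other point $p'\in\ell$ has a germ fixed by an element $h'\ne e$. If $\ell$ is singular, Lemma \ref{l.germ} shows that both $p$ and $p'$ would be its singular point. So let $\ell$ be regular, and assume that $h'$ contracts $\ell$ to $p'$. Take germs $\xi$ at $p$ and $\xi'$ at $p'$ that face each other on the same side of $\ell$. Put $k=k(h,\xi)$ and $k'=k(h',\xi')$.

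Applying a large power of $h^{-1}$ to a member of $\CC(\xi)$, we get a rectangle $T$ that contains both germs. A successor of $T$ that contains one of the two germs contains the other. So $\CC(\xi)$ and $\CC(\xi')$ coincide from $T$ on, and $h^{-k'}T=h'^{-k}T$. The element $h'^{k}h^{-k'}$ preserves $T$, the orientation of $\ell$ and the two sides of $\ell$. It therefore fixes the corners of $T$ and is trivial. So $h^{k'}$ fixes $p'$, which contradicts Lemma \ref{l.germ} and proves the claim.

By the claim, the stabilizer of $\ell$ fixes $p$. Its subgroup fixing a germ $\xi$ at $p$ has finite index and contains $h$, and $k(\cdot,\xi)$ embeds this subgroup in $\Z$.
\end{proof}

\subsection{On the direction of time}

For a finite set $F\subset\RR$, let $U_F$ be the interior of the union of its members. Every germ at a point of $U_F$ lies in a member of $F$. By Lemmas \ref{l.thin}(1) and \ref{l.germ}, for every $N$,
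\begin{equation}\label{e.finite}
\{g\in G:\ |n(A,gB)|\le N\text{ for some }A,B\in F\}\quad\text{is finite}.
\end{equation}
The next proposition is the key to the construction.

\begin{prop}\label{p.sign}
For every finite $F\subset\RR$ there is a finite set $E\subset G$ with the following property. Let $g\notin E$ and $x\in U_F\cap gU_F$. Then the integers $n(A,gB)$, where $A,B\in F$ and the rectangles $A$ and $gB$ share a germ at $x$, are either all positive or all negative. Their sign is a locally constant function of $x$.
\end{prop}

\begin{proof}
Let $N$ bound $|n|$ on pairs of members of $F$. By \eqref{e.finite}, we may discard finitely many $g$ and assume that all the integers in the statement have absolute value greater than $2N$. By additivity, their sign then depends only on the germ. It remains to compare adjacent germs.

Suppose that, for infinitely many $g$, there are adjacent germs $\xi,\xi'$ at a point $x$, and $A,A',B,B'\in F$, such that
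\[
gB\prec A\ \text{ in }\CC(\xi),\qquad A'\prec gB'\ \text{ in }\CC(\xi').
\]
We may assume that $A,A',B,B'$ do not depend on $g$. By symmetry, we may also assume that the separatrix common to $\xi$ and $\xi'$ is stable.

If $gB$ contained $\xi'$, we would have $n(A',gB)=n(A',gB')+n(B',B)>0$. Then $A'\prec gB\prec A$ and $n(A',A)>2N$, which is impossible. Likewise, if $A'$ contained $\xi$, we would have $gB\prec A'\prec gB'$ and $n(B,B')>2N$.

So the leaf $\ell=\Fs(x)$ contains a side of $gB$ and a side of $A'$. After passing to an infinite subset, the leaves $\ell$ and $g^{-1}\ell$ do not depend on $g$. By Lemma \ref{l.leaf}, we may then assume that $g=h^mg_0$, where $g_0$ is fixed, $h$ contracts $\ell$ to a point, and $m$ takes infinitely many values. Now \eqref{e.nested} gives
\[
h^m(g_0B\cap\ell)\subset A\cap\ell,\qquad A'\cap\ell\subset h^m(g_0B'\cap\ell).
\]
The four segments $g_0B\cap \ell$, $A\cap\ell$, $A'\cap\ell$ and $g_0B'\cap\ell$ are compact, non-degenerate and independent of $m$. The first inclusion fails when $m$ is very negative, and the second fails when $m$ is very positive. This contradiction proves the first assertion.

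For the second, choose one pair $(A,gB)$ for each germ at $x$. The rectangles $A\cap gB$ cover a neighborhood of $x$, and each point of this neighborhood has a germ in one of them.
\end{proof}

\section{On the construction of the flow}\label{s.flow}

\subsection{The lift}

Let $R_1,\dots,R_m$ represent the $G$-orbits in $\RR$. Choose a finite set $F\subset \RR$ that contains them and such that $U:=U_F$ contains $\bigcup_iR_i$. Let $E$ be given by Proposition \ref{p.sign}. Choose a continuous function $\varphi\colon\PP\to[0,1]$, supported in $U$, that equals $1$ on $\bigcup_iR_i$.

For $h,k\in G$ and $x\in hU\cap kU$, define $\theta_x(h,k)\in\{-1,0,1\}$ as follows. It is $0$ if $h^{-1}k\in E$. Otherwise it is the common sign of the integers $n(A,T)$, where $A\in hF$ and $T\in kF$ share a germ at $x$. This number is locally constant in $x$, and $\theta_{gx}(gh,gk)=\theta_x(h,k)$. For $x\in hU\cap h'U$, put
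\begin{equation}\label{e.c}
c_{h,h'}(x)=\sum_{k\,:\,x\in kU}\varphi(k^{-1}x)\,\bigl(\theta_x(h,k)-\theta_x(h',k)\bigr).
\end{equation}

\begin{lemm}\label{l.cocycle}
The function $c_{h,h'}$ is well defined and continuous. We have
\[
c_{h,h'}+c_{h',h''}=c_{h,h''},\qquad c_{gh,gh'}(gx)=c_{h,h'}(x).
\]
If $A=hR_i\prec B=h'R_j$ and $x\in A\cap B$, then
\begin{equation}\label{e.growth0}
c_{h,h'}(x)\ge \frac{2}{m}\bigl(n(A,B)-1\bigr)-8|E|.
\end{equation}
\end{lemm}

\begin{proof}
Each term of \eqref{e.c}, extended by $0$ outside $kU$, is continuous on $hU\cap h'U$. Suppose that the term of some $k\notin hE\cup h'E$ is non-zero at $x$. Looking at any germ at $x$, we see that a member of $kF$ lies strictly between a member of $hF$ and a member of $h'F$. Only finitely many rectangles lie in such a position, and their stabilizers are finite. So the sum involves a finite set of $k$ that does not depend on $x$. Continuity and the two identities follow.

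For \eqref{e.growth0}, fix a germ $\xi$ at $x$ in $A\cap B$. Let $k\notin hE\cup h'E$ with $x\in kU$, and take $T\in kF\cap\CC(\xi)$. Since $n(A,T)>n(B,T)$, the term of $k$ is non-negative. It equals $2$ if some $kR_l$ lies strictly between $A$ and $B$. There are $n(A,B)-1$ rectangles in this position, so at least $(n(A,B)-1)/m-2|E|$ terms equal $2$. Each of the at most $2|E|$ excluded terms is at least $-2$.
\end{proof}

Take a locally finite partition of unity $(\psi_k)_{k\in G}$ subordinate to the cover $(kU)_{k\in G}$. It need not be equivariant. On $hU$, put $s_h=\sum_k\psi_k\,c_{k,h}$. This function is continuous, and $s_{h'}-s_h=c_{h,h'}$. Define
\begin{equation}\label{e.action}
g\cdot\bigl(x,s_h(x)+t\bigr)=\bigl(gx,\,s_{gh}(gx)+t\bigr)\qquad(x\in hU,\ t\in\R).
\end{equation}
By Lemma \ref{l.cocycle}, this does not depend on the choice of $h$. So \eqref{e.action} defines a lift.

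For $R$ in the orbit of $R_i$, let $\sigma_R\colon R\to\R$ be the average of the functions $s_h$ over the finitely many $h$ with $hR_i=R$. Then $g$ maps the graph of $\sigma_R$ to that of $\sigma_{gR}$. Averaging \eqref{e.growth0}, we find constants $a,b>0$ such that
\begin{equation}\label{e.growth}
\sigma_B-\sigma_A\ge a\,n(A,B)-b\quad\text{on }A\cap B,\ \text{ whenever }A\prec B.
\end{equation}

\begin{lemm}\label{l.geometric}
The lift \eqref{e.action} is geometric.
\end{lemm}

\begin{proof}
Let $C\subset X$ be compact, and choose a finite $F'\subset\RR$ with $\pi(C)\subset U_{F'}$. Suppose $(x,t)\in C\cap gC$. Choose $A\in F'$ and $B\in gF'$ sharing a germ at $x$. Both $|t-\sigma_A(x)|$ and $|t-\sigma_B(x)|$ are bounded in terms of $C$ and $F'$ alone. By \eqref{e.growth}, so is $|n(A,B)|$. By \eqref{e.finite}, there are only finitely many such $g$. So the action is properly discontinuous.

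The pairs with $n(A,B)=1$ form finitely many orbits, so $|\sigma_B-\sigma_A|\le L$ on $A\cap B$ for all of them and some $L$. If $\xi$ is a germ at $x$, then by \eqref{e.growth} the numbers $\sigma_R(x)$ tend to $\pm\infty$ at the two ends of $\CC(\xi)$. So every point of $X$ is within time $L$ of the graph of some $\sigma_R$. By (M1), the action is cocompact.
\end{proof}

\subsection{On the hyperbolicity of the lift}

The next lemma and Proposition \ref{p.uniform} complete the proof of the direct implication in Theorem \ref{t.main}.

\begin{lemm}\label{l.U}
The lift \eqref{e.action} satisfies \textup{(U)}.
\end{lemm}

\begin{proof}
We treat stable segments, the other case being symmetric. Fix a complete Euclidean metric on $\PP$ and a compact set $C$ with $GC=X$. Suppose that (U) fails for stable segments $I_j\subset K$, points $x_j\in I_j$ and times $t_j\to+\infty$. Choose $g_j$ with $(x_j,t_j)\in g_jC$. The $g_j$ leave every finite subset of $G$, and the diameters of the sets $g_j^{-1}I_j$ are bounded below. Shorten $I_j$, keeping $x_j\in I_j$, so that these diameters all equal some $\varepsilon\in(0,1]$.

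Choose a finite $F'\subset\RR$ such that $U_{F'}$ contains $K$ and the closed $1$-neighborhood of $\pi(C)$. Then $I_j\subset U_{F'}\cap g_jU_{F'}$. If $A\in F'$ and $B\in g_jF'$ share a germ at $x_j$, then $\sigma_B(x_j)-\sigma_A(x_j)$ differs from $t_j$ by a bounded amount. So $A\prec B$ for large $j$, by \eqref{e.growth}. By Proposition \ref{p.sign} applied to $F'$, the sign is then positive all along the connected set $I_j$.

Hence $g_j^{-1}I_j$ is covered by at most $|F'|^2$ horizontal leaves of rectangles $g_j^{-1}A\cap B_0$, where $A,B_0\in F'$ and $g_j^{-1}A\prec B_0$. By \eqref{e.finite}, the integers $n(g_j^{-1}A,B_0)$ tend to $+\infty$. By Lemma \ref{l.thin}(2), the diameter of $g_j^{-1}I_j$ tends to $0$. This is a contradiction.
\end{proof}

\subsection{The Markov partition}

We correct the functions $\sigma_R$ by a duality argument of the kind used by Sullivan \cite{Su}.

\begin{proof}[Proof of Theorem \ref{t.partition}]
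Consider the compact metrizable spaces
\[
V=\Bigl(\bigsqcup_{R\in\RR}R\Bigr)\Big/G,\qquad W=\Bigl(\bigsqcup_{n(A,B)=1}A\cap B\Bigr)\Big/G.
\]
The inclusions of $A\cap B$ in $A$ and in $B$ induce maps $\alpha,\omega\colon W\to V$. The differences $\sigma_B-\sigma_A$ induce a continuous function $w$ on $W$. We look for $f\in C(V)$ such that $w+f\circ\omega-f\circ\alpha>0$.

If there is none, the Hahn--Banach theorem separates the affine space of these functions from the open cone of positive functions. This gives a probability measure $\mu$ on $W$ with $\alpha_*\mu=\omega_*\mu$ and $\int w\,d\mu\le0$. Glue $N$ copies of $\mu$ along their common marginal. We obtain a probability measure on the sequences $(e_1,\dots,e_N)$ with $\omega(e_i)=\alpha(e_{i+1})$, for which each $e_i$ has law $\mu$.

Such a sequence lifts to rectangles $A_0\prec\dots\prec A_N$ with a common point $x$ and with $n(A_0,A_N)=N$. By \eqref{e.growth},
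\[
\sum_iw(e_i)=\sigma_{A_N}(x)-\sigma_{A_0}(x)\ge aN-b.
\]
For large $N$ this contradicts $\int w\,d\mu\le0$. So $f$ exists. Add it to the functions $\sigma_R$. Then $\sigma_A<\sigma_B$ on $A\cap B$ when $n(A,B)=1$, and hence, by \eqref{e.trans}, whenever $A\prec B$.

Now let $G$ be torsion-free, so that it acts freely on $X$ and on $\RR$. By (M2), the graphs have pairwise disjoint interiors. Since $f$ is bounded, they still meet every sufficiently long orbit segment. If a point $x$ on a stable side of $A$ is interior to $B$, then $B\prec A$, and so $\sigma_B(x)<\sigma_A(x)$. Thus the forward orbits of the stable sides avoid the interiors. The unstable sides are treated symmetrically.
\end{proof}

\section{On the existence of strong Markovian families}\label{s.converse}

We now prove the converse implication in Theorem \ref{t.main}. Fix a pseudo-Anosov lift. It satisfies (U) by Proposition \ref{p.uniform}. We follow the classical scheme of cutting a cross-section along stable and unstable leaves (compare \cite{Ra,Ia24}), and carry it out equivariantly in $X$. A \emph{plaque} $S$ is the graph of a continuous function over a polygon $D_S$.

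\step{Step 1: A system of plaques.}
\emph{There is a $G$-invariant, locally finite family of pairwise disjoint plaques $S$, with equivariant compact cores $K_S\subset\Int D_S$, and there is $T_0>0$, such that every orbit segment of length $T_0$ crosses some $S$ over $K_S$.}

This is an equivariant form of the cross-sections of \cite{BW}. A point $q\in X$ has finite stabilizer $G_q$. By averaging a section and intersecting the translates of a polygon, we find arbitrarily small $G_q$-invariant plaques centered at $q$. By properness, we can choose two of them, $S_q\subset\Int\widehat S_q$, and $\lambda_q>0$, so that $\Phi_{[-\lambda_q,\lambda_q]}\widehat S_q$ is disjoint from its images under $G-G_q$. Choose finitely many $q$ such that the translates of the sets $\Phi_{(-\lambda_q,\lambda_q)}\Int S_q$ cover $X$. We treat these $q$ one at a time.

Let $\Sigma$ be the union of the plaques constructed so far. It is closed, and it meets each vertical line in a discrete set. So each point of $S_q$ is interior to a small plaque $S'\subset\widehat S_q$ with two properties. First, $S'$ is equal to or disjoint from each of its translates. Second, $\Phi_uS'$ misses $\Sigma$ for all $u$ in some open subinterval of $(-\lambda_q,\lambda_q)$. Cover $S_q$ by invariant compact cores of finitely many such $S'$. Push these plaques by admissible, pairwise distinct times $u$, and add all their translates to the family. In the end every point is within time $2\max_q\lambda_q$ of a core. This proves the statement.

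The plaques form finitely many orbits, and the time between two crossings of plaques by an orbit is bounded below. If $S'$ lies above $S$ over a point $x$, we say that $S<S'$ at $x$. This relation is constant on connected subsets of $D_S\cap D_{S'}$. The stabilizer of a plaque is finite, so we can equivariantly attach to each $S$ a compatible metric $d_S$ on $\PP$. Property (U) gives:
\begin{enumerate}
\item[(U$'$)] For every $\varepsilon>0$ there is $T$ such that, if the orbit of $x$ crosses $S$ and then crosses $S'$ at least time $T$ later, then $\Fs(x)\cap D_S$ has $d_{S'}$-diameter less than $\varepsilon$, and $\Fu(x)\cap D_{S'}$ has $d_S$-diameter less than $\varepsilon$.
\end{enumerate}

\step{Step 2: A dense set of leaves.}
Call a point of $\PP$ \emph{discrete} if its $G$-orbit is locally finite. Singular points are discrete. So is any point $p$ fixed by an element of infinite order: by properness this element translates $\{p\}\times\R$ non-trivially, so the line has compact image in $X/G$.

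\emph{Every non-degenerate unstable segment $J$ meets the stable leaf of a discrete point, and symmetrically.}

Take a regular point $x$ interior to $J$. Choose $t_j\to+\infty$ and $g_j\in G$ such that $g_j^{-1}(x,t_j)$ converges to a point $(z,s)$. Let $D$ be a polygon centered at $z$. Put $V_j=\Fu(x)\cap g_jD$ and $H_j=\Fs(x)\cap g_jD$. By (U), the sets $V_j$ shrink to $x$, and for fixed $i$ the sets $g_j^{-1}H_i$ shrink to $z$.

If $z$ is singular, we are done, because $V_j$ meets $\Fs(g_jz)$. Otherwise $D$ is a rectangle. Choose $i$ large and then $j$ much larger, so that $V_j\subsetneq V_i\subset J$ and $H_i\subset H_j$. The element $g=g_jg_i^{-1}$ maps the interval of stable leaves meeting $g_iD$ onto a proper subinterval. So $g$ has infinite order and preserves a stable leaf through $V_j$. In the same way, $g^{-1}$ preserves an unstable leaf through $H_i$. These two leaves meet in $g_iD$, at a fixed point of $g$. This proves the statement.

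\step{Step 3: Cells and cuts.}
Choose $\eta>0$ such that, for every $S$, the $4\eta$-neighborhood of $K_S$ for $d_S$ lies in $\Int D_S$. By (U$'$), there is $N$ with the following property: if $S_0<\dots<S_N$ at $x$, then $\Fs(x)\cap D_{S_0}$ has $d_{S_N}$-diameter less than $\eta$, and symmetrically for $\Fu$.

Let $\varepsilon\in(0,\eta)$ be small. By Step 2, we can equivariantly cut each $D_S$ into rectangles of $d_S$-diameter less than $\varepsilon$. We do this along finitely many leaves of discrete points, including the leaves of the center of $D_S$ if it is singular. The \emph{cells} of $S$ are those rectangles that meet $K_S$. They cover a neighborhood of $K_S$, and their sides lie on the chosen leaves.

A \emph{stable cut} is a pair $(S,I)$, where $I$ is a horizontal leaf of a cell of $S$. We write $(S,I)\to(S',I')$ if, over some point of $I\cap I'$, the plaque $S'$ lies above $S$ by a time in $(0,T_0]$. Let $\mathcal K^s$ be the set of stable cuts that can be reached from the stable sides of cells by chains of zero or more arrows. Define $\mathcal K^u$ symmetrically, with time reversed.

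\emph{If $\varepsilon$ is small enough, then $\mathcal K^s$ and $\mathcal K^u$ are finite modulo $G$.}

Consider a chain $(S_0,I_0)\to\dots\to(S_n,I_n)$, and put $Y_n=I_0\cup\dots\cup I_n$. This is a connected subset of one stable leaf. For $n\le N$, the sequences $(S_0,\dots,S_n)$ that can occur belong to a finite set of $G$-orbits that does not depend on $\varepsilon$. So, for small $\varepsilon$:
\begin{equation}\label{e.short}
\text{if $n\le N$, then $Y_n$ has $d_{S_j}$-diameter less than $\eta$ for every $j\le n$.}
\end{equation}

We show by induction that, for all $n$, the set $Y_n$ lies within $3\eta$ of $K_{S_n}$ for $d_{S_n}$. For $n\le N$ this follows from \eqref{e.short}. Let $n>N$, and apply \eqref{e.short} to the last $N$ arrows. The connected set $I_{n-N}\cup\dots\cup I_n$ lies in each of $D_{S_{n-N}},\dots,D_{S_n}$, and it lies within $2\eta$ of $K_{S_n}$. Hence $S_{n-N}<\dots<S_n$ at any $x\in I_{n-N}$. By induction $Y_{n-N}\subset\Fs(x)\cap D_{S_{n-N}}$, and this set has $d_{S_n}$-diameter less than $\eta$. This completes the induction.

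In particular $Y_j\subset D_{S_j}\cap D_{S_{j+1}}$ for every $j$. So $S_0<\dots<S_n$ at every point of $I_0$.

Now let $(S_0,I_0)$ range over finitely many representatives of the stable sides of cells. For each one, choose $x_0\in I_0$ and a discrete point $p\in\Fs(x_0)$. Let $Z$ be the union of the $G$-orbits of these points $p$; it is locally finite. Apply (U) to the stable segment from $x_0$ to $p$. Except for finitely many plaques $S_n$ crossed by the forward orbit of $x_0$, we get $d_{S_n}(x_0,p)<\eta$, and therefore $p\in D_{S_n}$. So either $S_n$ is one of these exceptional plaques and $I_n\subset\Fs(x_0)$, or $I_n$ lies on the stable leaf of a point of the finite set $Z\cap D_{S_n}$. A leaf meets a cell in at most one segment. Hence $\mathcal K^s$ is finite modulo $G$. The same argument applies to $\mathcal K^u$.

\step{Step 4: The family.}
Subdivide each cell along the finitely many cuts of $\mathcal K^s$ and $\mathcal K^u$ that it carries. Call the resulting rectangles \emph{pieces}; each piece is attached to a plaque. The pieces form finitely many orbits.

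Let $A$ and $B$ be distinct pieces whose interiors meet. They belong to different plaques $S$ and $S'$. By Proposition \ref{p.plane}(5), we may assume that $S<S'$ on all of $A\cap B$.

Suppose that a point $x$ on a stable side of $A$ is interior to $B$. Between $S$ and $S'$, the orbit of $x$ crosses cores at intervals of length at most $T_0$. The horizontal leaves through $x$ of the corresponding cells form a chain of arrows. So the horizontal leaf through $x$ of the cell of $B$ belongs to $\mathcal K^s$, which is impossible since $x\in\Int B$. Thus the stable sides of $A$ miss $\Int B$. Symmetrically, the unstable sides of $B$ miss $\Int A$.

It follows that \eqref{e.nested} holds at every point of $\Int A\cap\Int B$. Hence $A\cap B$ is a vertical subrectangle of $B$ and a horizontal subrectangle of $A$. So either $A\prec B$, or one of the two pieces contains the other.

The leaves of the pieces of $S$ have $d_S$-diameter bounded below. By (U$'$), if one piece contains another, the time between their plaques is therefore uniformly bounded. So each piece lies in only finitely many others, and hence lies in one that is maximal for inclusion. Let $\RR$ be the set of rectangles of $\PP$ that occur as maximal pieces. It satisfies (M1) and (M2), and $\prec$ agrees with the order in which the plaques are crossed.

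Let $\xi$ be a germ at $x$. Each time the orbit of $x$ crosses a core, some piece of that plaque contains $\xi$. So does a maximal piece, which is crossed within bounded time. These crossing times are unbounded in both directions, which gives (M3).

Finally, let $A_0\succ A_1\succ\cdots$ in $\RR$. The sets $A_j\cap A_0$ are nested vertical subrectangles of $A_0$, so they have a common point $x$. The orbit of $x$ crosses the corresponding plaques at times that decrease to $-\infty$. By (U$'$), the segments $A_j\cap\Fs(x)$ shrink to $x$. So $\bigcap_jA_j$ is a vertical leaf of $A_0$. Increasing sequences are treated symmetrically. This gives (M4) and completes the proof of Theorem \ref{t.main}. \qed

\section{On the consequences and the hypotheses of the main theorem}\label{s.end}

\begin{proof}[Proof of Corollary \ref{c.main}]
(1) Let the action be strong Markovian, and take a pseudo-Anosov lift. Point stabilizers in $X$ are finite, hence trivial. So $M=X/G$ is a closed $3$-manifold with universal cover $X$. By Section \ref{s.lifts}, it carries a topological pseudo-Anosov flow, whose orbit space is $\PP$ with the given foliations and action. Since $G$ commutes with $\Phi$, it preserves the orientation of $X$ if and only if it preserves that of $\PP$.

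Conversely, the universal cover of a pseudo-Anosov flow is a pseudo-Anosov lift of its orbit space action. That action is faithful, and $\pi_1(M)$ is countable and torsion-free \cite[Chapter 1]{BM}. So Theorem \ref{t.main} applies.

(2) If $G$ is torsion-free, the action comes from a flow on a closed manifold, and such actions are Anosov-like \cite[Proposition 2.2]{BBM}. An element $g\ne e$ of finite order has a fixed point in the plane \cite{CK}, and it cannot contract a leaf through that point. This violates the first axiom of Anosov-like actions, Axiom (A1) of \cite[Definition 1.2]{Ia26}.
\end{proof}

\begin{rema}
Orientation reversing elements and torsion both occur. Let $A\in GL_2(\Z)$ be hyperbolic, and let $\Z^2\rtimes\langle A\rangle$ act on $\R^2$, foliated by the eigendirections of $A$. If $\det A=-1$, the manifold is not orientable. Adjoining $-\mathrm{Id}$ gives a group with torsion, whose action lifts to the suspension flow and so preserves a strong Markovian family.
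\end{rema}

\begin{rema}
None of (M1), (M3) and (M4) can be omitted from the direct implication of Theorem \ref{t.main}.

Any strong Markovian family satisfies (M2)--(M4) for the trivial group, which has no cocompact lift.

The three grid tilings of $\R^2$ by rectangles of sizes $1\times4$, $2\times2$ and $4\times1$ together form a $(4\Z)^2$-invariant family that satisfies (M1), (M2) and (M4). Every germ even lies in three rectangles $A\prec R\prec B$. But this group of translations has no pseudo-Anosov lift, since its non-trivial elements have no fixed points, contrary to the proof of Step 2.

Finally, take the action of $\Z^2\rtimes\langle A\rangle$ above, with a strong Markovian family. It is a product action on $\R\times\R$. In the factor that parametrizes the stable leaves, replace each point of an orbit with trivial stabilizer by an interval, as in Denjoy's construction. The preimages of the rectangles satisfy (M1)--(M3). But no stable leaf inside an inserted interval is preserved by a non-trivial element. By the proof of Step 2, there is no pseudo-Anosov lift.
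\end{rema}

\end{document}
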